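\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}

\title{The diffusion limit of nematically aligning self-propelled particles in every dimension and for general data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond and Merino-Aceituno formally derived a cross-diffusion system from a kinetic model of self-propelled particles with nematic alignment, and conjectured that its second-order part is elliptic. We prove this conjecture and justify the limit on the torus, in every dimension $d\ge2$, for every noise level and every sensing radius. The initial distribution is any smooth nonnegative function whose mean direction is well defined. After an initial layer, convergence holds at the optimal rate $\eps$ for as long as the macroscopic solution is smooth. A positive sensing radius adds a diffusion term which is absent from the formal derivation. The main step is a proof that the uniform nematic state is linearly stable at all wave numbers.
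\end{abstract}

\section{Introduction}

Models of self-propelled particles explain collective motion by local alignment competing with noise. In the Vicsek model \cite{V} the alignment is polar. In its nematic variant \cite{GPBC}, particles align along a common axis and may travel along it either way. Since alignment does not conserve momentum, the passage to macroscopic equations requires the Generalised Collision Invariants (GCI) of Degond and Motsch \cite{DMo}. Those of the nematic operator were found in Ref.~\cite{DFMT}.

In Ref.~\cite{DM}, Degond and Merino-Aceituno obtained a cross-diffusion system for the density $\rho$ and the mean direction $u$ of the nematic model. Their theorem is formal: it assumes that the kinetic solutions converge strongly enough to a smooth limit. They left open the ellipticity and the well-posedness of the system, and raised the possibility that a loss of ellipticity produces patterns. Here we show that the system is always parabolic, and we prove the existence and convergence of the kinetic solutions.

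The closest rigorous result that we know is due to Jiang, Xiong and Zhang \cite{JXZ}. It concerns the hyperbolic limit of the polar model for well-prepared data, in a class of solutions whose current is constrained to equal that of the limit. This constraint makes the kinetic equation linear. Wang, Zhang and Zhang \cite{WZZ} justified a Hilbert expansion for passive rods. For polar alignment, Bouin and Frouvelle \cite{BF} studied the stability of constant equilibria, and Refs.~\cite{FKM,KM} established space-homogeneous relaxation.

The main difficulty is spectral. The linearized collision operator is symmetric in a weighted $H^{-1}$ space, whereas transport is antisymmetric in $L^2$. So neither norm gives an immediate energy estimate, and an unstable mode of wavelength $\eps$ would grow like $e^{ct/\eps^2}$. The obstruction is measured by the difference between a GCI and the corresponding element of the kernel. We show that this difference bounds the dissipation of a neutral mode from above, while a polynomial test function bounds it from below. The two bounds are incompatible for all parameter values, and the same contradiction gives ellipticity. Convergence then follows from a truncated Hilbert expansion, in the tradition of Ref.~\cite{C}.

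Section \ref{s:model} recalls the model. Section \ref{s:main} states and discusses the main result, which is proved in Section \ref{s:proof}. Section \ref{s:end} lists open questions. The appendix contains a computation specific to $d=2$.

\section{Modelling framework}\label{s:model}

\subsection{The rescaled kinetic equation}

Let $d\ge2$, $\kappa>0$, $x\in\mathbb T^d$ and $\omega\in\Sp^{d-1}$. Put $Q_f=\int(\omega\otimes\omega-\frac1d\mathrm{Id})f\,d\omega$. We call $f$ \emph{admissible} if the largest eigenvalue of $Q_f$ is simple at every point, and we then write $u_f$ for a unit leading eigenvector. Directions are defined up to sign and need not be globally orientable. Let $M_u$ be the probability density proportional to $\exp(\frac\kappa2(\omega\cdot u)^2)$, and set
\[
\bar\Gamma(f,u)=\nabla_\omega\cdot\big(M_u\nabla_\omega(f/M_u)\big),\qquad \Gamma(f)=\bar\Gamma(f,u_f).
\]
Let $K(|y|)$ be a probability density on $\R^d$ with finite moments of all orders, and let $R\ge0$ be the sensing radius. Define
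\[
K_\eps f(x)=\int K(|y|)f(x-\eps Ry)\,dy,\qquad k_R=\frac{R^2}{2d}\int|y|^2K(|y|)\,dy .
\]
On smooth functions, $K_\eps=1+\eps^2k_R\Delta_x+O(\eps^4)$. The parabolically rescaled model of Ref.~\cite{DM} is
\begin{equation}\label{kin}
\eps^2\partial_tf^\eps+\eps\,\omega\cdot\nabla_xf^\eps=\Gamma_\eps(f^\eps),\qquad \Gamma_\eps(f):=\bar\Gamma(f,u_{K_\eps f}).
\end{equation}
The noise intensity $D$ has been set to $1$ by replacing $(\eps,t,R)$ with $(\eps/D,t/D,DR)$. The formal theorem of Ref.~\cite{DM} concerns the local equation, which is the case $R=0$.

\subsection{The linearized collision operator}

Fix $u$. Write $n=d-1$ and $r=\omega\cdot u$, and let $\omega_1,\dots,\omega_n$ be orthonormal coordinates of the projection $\omega_\perp=P_{u^\perp}\omega$. Put $\tilde\lambda=\int r^2\omega_1^2M_u\,d\omega$ and
\[
\la g,g'\ra=\tilde\lambda^{-1}\!\int gg'M_u\,d\omega,\qquad Ag=-M_u^{-1}\nabla_\omega\cdot(M_u\nabla_\omega g),\qquad \la g,g'\ra_A=\la Ag,g'\ra .
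\]
The associated norm and seminorm are $\|\cdot\|$ and $\|\cdot\|_A$. The operator $A$ is invertible on functions of mean zero. Set
\[
\phi_0=\psi_0=1,\qquad \phi_j=r\omega_j,\quad \psi_j=A^{-1}\phi_j\quad(1\le j\le n),\qquad \mu=\la\phi_1,\psi_1\ra^{-1}.
\]
The $\psi_j$ span the GCI, and we write $\vec\psi_u=A^{-1}(r\omega_\perp)$. Let $\Pi$ be the orthogonal projection onto the span of the orthonormal functions $\phi_1,\dots,\phi_n$.

It is shown in Ref.~\cite[Sec.~4.4]{DM} that $Q_{M_u}=\kappa\tilde\lambda(u\otimes u-\frac1d\mathrm{Id})$, and that the derivative of $u_f$ at $\rho M_u$ in the direction $h$ is $P_{u^\perp}Q_hu/(\kappa\tilde\lambda\rho)$. Hence the derivative of $\Gamma$ at $\rho M_u$ is
\[
L=L^0+L^1,\qquad L^0(M_ug)=-M_uAg,\qquad L^1(M_ug)=M_uA\Pi g .
\]
The projection onto $\ker L$ along the range of $L$ is
\[
\cP(M_ug)=M_u\sum_{j=0}^n\frac{\la\psi_j,g\ra}{\la\psi_j,\phi_j\ra}\,\phi_j .
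\]
These operators commute with $\omega\mapsto-\omega$, and both $\cP$ and $L^1$ annihilate odd functions. Finally, let $\cO$ be the orthogonal projection of $L^2(M_u^{-1}d\omega)$ onto $(\ker L)^\perp$. Since $Lh=L^0\cO h$, the Poincar\'e inequality gives
\begin{equation}\label{coer}
\int(\cO h)(Lh)M_u^{-1}d\omega\le-c\|\cO h\|_{H^1}^2 .
\end{equation}
The norms of $\cO h$ and $(1-\cP)h$ are equivalent, because these projections have the same kernel.

\section{The main result: convergence to the macroscopic equations}\label{s:main}

\subsection{Statement of the main result}

Given $(\rho,u)$, let $f_1=-M_uA^{-1}\big(M_u^{-1}\omega\cdot\nabla_x(\rho M_u)\big)$, which is odd in $\omega$. The macroscopic system is
\begin{equation}\label{mac}
\left\{\begin{aligned}
&\partial_t\rho+\nabla_x\cdot\int\omega f_1\,d\omega=0,\\
&\rho\,\partial_tu+\frac{\mu}{\kappa\tilde\lambda}\int(\omega\cdot\nabla_xf_1)\,\vec\psi_u\,d\omega=\mu k_R\,P_{u^\perp}\Delta_x(\rho u),\qquad |u|=1 .
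\end{aligned}\right.
\end{equation}
We call a second-order evolution system \emph{strongly parabolic} if the principal symbol of its spatial part, placed on the left-hand side, is symmetric positive definite at every frequency $\xi\ne0$, for a smooth scalar product independent of $\xi$.

Linearizing \eqref{kin} at a uniform state gives, at frequency $k/\eps$, the operator
\[
\mathcal B(k,m)=-ik\cdot\omega-A(1-m\Pi),\qquad\text{with } m=\hat K(Rk)\in[-1,1].
\]

\begin{theorem}[Macroscopic limit]\label{main}
Let $d\ge2$, $\kappa>0$ and $R\ge0$.
\begin{itemize}
\item[(i)] For all $k\ne0$ and $m\in[-1,1]$, the spectrum of $\mathcal B(k,m)$ lies in $\{\operatorname{Re}\lambda<0\}$.
\item[(ii)] System \eqref{mac} is strongly parabolic where $\rho>0$.
\item[(iii)] Let $f^{in}\in C^\infty(\mathbb T^d\times\Sp^{d-1})$ be nonnegative and admissible. The solution of $\partial_\tau F=\Gamma(F)$, $F(0)=f^{in}$, is global and admissible. As $\tau\to\infty$, it converges exponentially, with all derivatives, to some $\rho^{in}M_{u^{in}}$, where $\rho^{in}=\int f^{in}d\omega>0$. System \eqref{mac} has a unique maximal smooth solution $(\rho,u)$, with $\rho>0$, starting from $(\rho^{in},u^{in})$. Let $[0,t_*)$ be its interval of existence.
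\item[(iv)] Let $t_1<t_*$ and let $l>d/2$ be an integer. For small $\eps$, Eq.~\eqref{kin} has a unique solution
\[
f^\eps\in C([0,t_1];H^l_xL^2_\omega)\cap L^2(0,t_1;H^l_xH^1_\omega)
\]
such that $f^\eps(0)=f^{in}$ and $K_\eps f^\eps$ is admissible. It is nonnegative, and
\begin{equation}\label{rate}
\sup_{0\le t\le t_1}\big\|f^\eps(t)-\rho M_u(t)-\big(F(t/\eps^2)-\rho^{in}M_{u^{in}}\big)\big\|_{H^l_xL^2_\omega}\le C\eps .
\end{equation}
The order $\eps$ is attained at every $t\in(0,t_1]$ at which $(\rho,u)$ is not constant in $x$.
\end{itemize}
\end{theorem}

\subsection{Comments on Theorem \ref{main}}

For $R=0$, System \eqref{mac} consists of the two solvability conditions of Ref.~\cite[Sec.~4.6]{DM}, which are expanded there into an explicit cross-diffusion system. Thus (ii) proves the ellipticity conjecture. We use only the integral form. A reader comparing it with the expanded form in the arXiv version should note two corrections. The term with coefficient $H_1$ must cancel, since \eqref{mac} is linear in $\rho$. Also, the weight on the right-hand sides of the equations for $c$ and $k$ should be $(1-r^2)^{(d-3)/2}$.

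In Ref.~\cite{DM} the $O(\eps^2)$ difference between $\Gamma_\eps$ and $\Gamma$ is discarded. It has the same order as the time derivative, and for $R>0$ it produces the right-hand side of \eqref{mac}. A term of this form is known for the polar model \cite{DLMP}.

The datum need not be close to a local equilibrium, and admissibility is needed just to define $\Gamma(f^{in})$. The limit starts from the direction $u^{in}$ selected by the initial layer.

\section{Proof of the main result}\label{s:proof}

\subsection{Preliminaries: decomposition of functions and moments}

Put $N=n+2$, $z=r^2$ and $s=(1-z)/n$. A function has \emph{type} $\ell$ if it is a sum of terms $\varphi(r)Y(\omega_\perp)$, with $Y$ a homogeneous harmonic polynomial of degree $\ell$. In Sections 4.1--4.4 and the appendix, even and odd refer to $r$. Functions of different types or parities are orthogonal for both $\la\cdot,\cdot\ra$ and $\la\cdot,\cdot\ra_A$.

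Let $\phi=\phi_j$ and $\psi=\psi_j$ for some $j\ge1$. Then $\la\varphi(z)\phi,\phi\ra=\E\varphi$, where $\E$ is the expectation for the density
\[
\pi(z)\propto z^{1/2}(1-z)^{n/2}e^{\kappa z/2}\quad\text{on }(0,1).
\]
All our estimates are expressed through the numbers
\[
\bar z=\E z,\quad \bar s=\E s,\quad T=\kappa\bar z,\quad X=\kappa-T=n\kappa\bar s,\quad S=\kappa^2\Var z,\quad \sigma=S/X,\quad I=\E[1/z].
\]

\begin{lemma}[Moments]\label{mom}
We have $\E[1/s]=I+\kappa$, $\ \bar z\ge3/(N+3)$, and
\begin{gather}
I=N+1-X,\qquad T(N-X)=(3-\sigma)X,\qquad I\bar z=1+(2-\sigma)(1-\bar z),\label{m1}\\
\sigma\le2X/N<2,\qquad S\le\tfrac23T^2,\label{m2}\\
T\ge\sigma+\frac{\sigma}{2-\sigma},\qquad \frac X{n+\kappa}\le\frac N{2N+1+2\sqrt n}.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Integrate the derivatives of $\pi$, $(1-z)\pi$ and $z(1-z)\pi$. This gives $\E[1/s]=I+\kappa$, $I=N+1-X$ and $\kappa\E[z(1-z)]=(N+3)\bar z-3$. The bound on $\bar z$ and \eqref{m1} follow. Since $I>1$, we have $X<N$.

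Suppose that $y$ has a density $y^{\alpha-1}e^{-W(y)}$ on $(0,1)$ which vanishes at $1$, with $W$ convex. Then $\E[yW']=\alpha$ and $\E[y^2W']=(\alpha+1)\E y$. Chebyshev's inequality for monotone functions gives $\E[y^2W']\,\E y\ge\E[y^2]\,\E[yW']$, so $\Var y\le(\E y)^2/\alpha$. Taking $y=1-z$ and $y=z$ proves \eqref{m2}.

With $\xi=X/N\ge\sigma/2$, we obtain $T=(3-\sigma)\xi/(1-\xi)\ge2\xi+\xi/(1-\xi)$. This gives \eqref{m3}, since $n/\xi+1/(1-\xi)\ge(\sqrt n+1)^2$.
\end{proof}

Let $H$ be harmonic and homogeneous of degree $\nu$ on an open cone of $\R^d$, with $r\partial_rH=\nu'H$. Direct computation on the sphere gives
\begin{equation}\label{harm}
\frac{AH}{H}=\nu(\nu+n-1)+\kappa(\nu z-\nu'),\qquad
\frac{A(H/M_u)}{H/M_u}=\nu(\nu+n-1)+\kappa\big(1+\nu'-(\nu+d)z\big).
\end{equation}
In particular $A\phi=U\phi$, where $U=2N-2-\kappa+2\kappa z$ and $\E U=2N-2+T-X$. Define
\[
\Theta=3N-X+2T-3\sigma,\qquad \Lambda=\tfrac17(8N+28-X+5T).
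\]
Let $Y$ be a harmonic quadratic form whose square has average $\theta s^2$ at fixed $r$. We claim that
\begin{equation}\label{norms}
\|\phi\|_A^2\le\Theta,\qquad \|r\phi\|_A^2\le\Theta\bar z,\qquad \|rY\|_A^2=\theta\Theta\bar s,\qquad \|rs\|_A^2=\Theta\bar s-2 .
\end{equation}
The third formula is \eqref{harm} with $H=rY$. The fourth follows by removing the angular energy, which contributes $\E[2ns/(1-z)]=2$. For the first two, note that $\|\phi\|_A^2=\E U$ and $\|r\phi\|_A^2=\bar z\,\big(\E U+(1+2\sigma)X/T\big)$. Lemma \ref{mom} and the inequality $2\sigma^2-5\sigma+4>0$ give
\[
\frac{(1+2\sigma)X}T\le N\frac{(1+2\sigma)(2-\sigma)}{2(3-\sigma)}\le N\le N+2+T-3\sigma=\Theta-\E U .
\]

\subsection{Lower bounds for the operator $A$}

We write $A\ge W$ on a class of functions if $\|q\|_A^2\ge\la Wq,q\ra$ on that class. Let $C_1=\frac34$, $C_2=C_3=C_4=1$, and $C_n=\frac34\sqrt n$ for $n\ge5$.

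\begin{lemma}[Hardy and Poincar\'e inequalities]\label{low}\
\begin{itemize}
\item[(a)] $A\ge\ell(\ell+n-1+\kappa z)$ on functions of type $\ell\ge1$.
\item[(b)] $A\ge2\kappa(1-z)$ on odd functions of type $2$ or $3$.
\item[(c)] $A\ge\Lambda$ on functions $\varphi(z)\phi$ with $\E\varphi=0$.
\item[(d)] There is an odd function $e_1(r)$, positive and increasing on $(0,1)$, with $e_1/r$ nonincreasing there, such that every odd $\varphi(r)$ satisfies
\[
\inf_{c\in\R}\|\omega_1(\varphi-ce_1)\|^2\le\frac{C_n}{n\kappa}\|\varphi\|_A^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the classical ground state identity: if $Ae=We$, then
\[
\|e\varphi\|_A^2=\la We\varphi,e\varphi\ra+\|e\nabla\varphi\|^2 .
\]
Singularities of $e$ at $r=\pm1$ are allowed unless $(n,\ell)=(1,0)$, since in all other cases the functions of type $\ell$ vanishing near the poles are dense in $H^1$ among functions of that type.

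Taking $e=Y$ gives (a). Next take $e=H/M_u$ with $H=rY|\omega_\perp|^{2-n-2\ell}$, which is harmonic by the Kelvin transform in $\omega_\perp$. For $(n,\ell)\ne(1,0)$, Eq.~\eqref{harm} gives, on odd functions of type $\ell$,
\begin{equation}\label{hardy}
A\ge W_\ell:=(\ell-2)(\ell+n-3)+\kappa\big(2+(\ell-4)z\big).
\end{equation}
This proves (b). For $(n,\ell)=(1,0)$ we take $e=r/M_u$ instead, and obtain $A\ge W_0:=1+\kappa(2-3z)$.

(c) Let $\mathcal G=-\pi^{-1}\partial_z\big(4z(1-z)\pi\,\partial_z\big)$. For two independent variables $z,z'$,
\[
(\mathcal G_z+\mathcal G_{z'})(z-z')=\big(2N+6-2\kappa(1-z-z')\big)(z-z').
\]
Apply the ground state identity in two variables to $\varphi(z)-\varphi(z')$, with $e=z-z'$. Since $\E\varphi=0$, the cross terms vanish and
\[
\E[\varphi\,\mathcal G\varphi]\ge\E\big[(2N+6-2X+2\kappa z)\varphi^2\big].
\]
As $\|\varphi\phi\|_A^2=\E[\varphi\,\mathcal G\varphi+U\varphi^2]$, we get $A\ge W':=4N+4-2X-\kappa+4\kappa z$. Finally, $3W'+4W_1=7\Lambda$.

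(d) Let $\varpi=(1-r^2)^{n/2}e^{\kappa r^2/2}$. The quotient $\|\varphi\|_A^2/(n\|\omega_1\varphi\|^2)$ is the Rayleigh quotient of $-(\varpi\varphi')'=\lambda\varpi\varphi$ on $(0,1)$, with $\varphi(0)=0$ and the natural condition at $1$. Let $e_1>0$ be the first eigenfunction, with eigenvalue $\lambda_1$. It is increasing. The function $\varpi(re_1'-e_1)$ vanishes at both ends. Its derivative is $(\frac n{1-z}-\kappa-\lambda_1)r\varpi e_1$, which can only change sign from negative to positive. Hence $e_1/r$ is nonincreasing.

It remains to bound the second eigenvalue below by $\kappa/C_n$. Let $z_0\in(0,1)$ solve $\kappa=n/(1-z_0)-1/z_0$. Then
\[
A(z-z_0)=W''(z-z_0),\qquad W''=2\kappa z+2/z_0 .
\]
On the hyperplane $\varphi(\sqrt{z_0})=0$ we therefore have both $A\ge W''$ and $A\ge W_0$. By the min-max principle, it suffices to find a convex combination of $W''$ and $W_0$ that dominates $\kappa(1-z)/C_n$. For $n=1$ take $\frac13(W''+2W_0)$. For $2\le n\le4$ take $\frac12(W''+W_0)$. For $n\ge5$ take $\frac13(2W''+W_0)=\frac23y$, where
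\[
y=\kappa-n+3+\frac2{z_0}=3+\frac{nz_0}{1-z_0}+\frac1{z_0}\ge4+2\sqrt n .
\]
This is enough, because $\kappa\le y+n-4\le y\sqrt n/2$.
\end{proof}

\subsection{Comparison of the GCI with the kernel}

Set $\chi=\phi-\mu\psi=v(z)\phi$ and $\delta=\|\chi\|_A$. Note that $\E v=\la\chi,\phi\ra=0$.

For large $\kappa$, particles rarely cross from one hemisphere to the other, and $e_1$ dissipates very slowly. We therefore also need a version of $\chi$ which is not coupled to $e_1$. Define $\hat\chi=\chi+\gamma\phi=\hat v\phi$ by the condition $\la\hat\chi,\omega_je_1\ra=0$.

\begin{lemma}[Size of $\chi$]\label{defect}
We have $\delta^2=2\kappa\E[zv]$ and
\begin{gather*}
\|\chi\|^2\le\frac{\delta^2}\Lambda\le\frac{4S}{\Lambda^2}\le\frac12,\qquad
\delta^2\le\min\big(\tfrac23X,T\big),\qquad \delta^2<8\le8\mu,\\
\gamma\ge0,\qquad \|\hat\chi\|^2\le I\bar z\,\|\chi\|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
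Since $\la\chi,A\psi\ra=0$, we have $\delta^2=\la\chi,A\phi\ra=\E U-\mu=2\kappa\E[zv]\le2\sqrt S\,\|\chi\|$. Lemma \ref{low}(c) then gives $\Lambda\|\chi\|^2\le\delta^2\le4S/\Lambda$. Since $S\le2N$ and $7\Lambda\ge7N+28+5T$, we get $4S/\Lambda^2\le\frac12$ and $\delta^2<8$.

By \eqref{m3}, $7\Lambda\ge49+5\sigma+5\sigma/(2-\sigma)\ge42\sigma$, so $\delta^2\le\frac23X$. With $y=S/T$, Eq.~\eqref{m2} gives $T\ge\frac32y$ and $2N\ge S\ge\frac32y^2$. Hence $7\Lambda\ge\frac{21}4y^2+28+\frac{15}2y\ge28y$, so $\delta^2\le T$. It follows that $\mu\ge2N-2-X\ge1$.

Write $\psi=w(z)\phi$, so that $\mathcal Gw+Uw=1$. The maximum principle on $\{r>0,\ \omega_j>0\}$ gives $w>0$. Suppose that $w'>0$ on a maximal interval. The flux $4z(1-z)\pi w'$ vanishes at its ends and has derivative $\pi(Uw-1)$. Thus $Uw>1$ at some point of the interval. From that point on $Uw$ increases, so the flux cannot return to zero. Hence $w$ is nonincreasing and $v$ is nondecreasing.

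With $r=\sqrt z$, two applications of Chebyshev's inequality give
\[
0\le\gamma=-\frac{\E[ve_1/r]}{\E[e_1/r]}\le-\frac{\E[v/r]}{\E[1/r]} .
\]
By Cauchy--Schwarz and Jensen, $\gamma^2\le\|\chi\|^2\big(I/\E[1/r]^2-1\big)\le\|\chi\|^2(I\bar z-1)$. We conclude with $\|\hat\chi\|^2=\|\chi\|^2+\gamma^2$.
\end{proof}

From now on $j\in\{1,2\}$, and
\[
V=V_0+b\omega_1\not\equiv0,\qquad V_0=a_0+a_1r,\qquad \beta=b^2\bar s,
\]
with real coefficients. Write $\omega_1\omega_j=Y+\iota s$, where $\iota=1$ if $j=1$ and $\iota=0$ if $j=2$. Write also $\omega_1Y=Z+\theta s\omega_j$, where $Y$ and $Z$ are harmonic of degrees $2$ and $3$. The averages of $Y^2$ and $Z^2$ at fixed $r$ are $\theta s^2$ and $\theta_3s^3$. The moments of the uniform measure on $\Sp^{n-1}$ give
\[
j=1:\ \ \theta=\frac{2(n-1)}{n+2},\ \ \frac{\theta_3}{\theta^2}=\frac{3n^2}{2(n-1)(n+4)};\qquad
j=2:\ \ \theta=\frac n{n+2},\ \ \frac{\theta_3}{\theta^2}=\frac{2(n+1)}{n+4}.
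\]
Thus $\frac12\le\theta\le2$ and $\theta_3\le2\theta^2$ if $n\ge2$. If $n=1$, then $j=1$ and $Y=Z=\theta=0$.

For $g$ of mean zero, define
\[
\|g\|_*=\sup\{\la g,q\ra:\ \|q\|_A\le1,\ \la q,\phi\ra=0\}.
\]
The square of this seminorm is additive over types and parities, and Lemma \ref{low} bounds each piece by duality.

\begin{lemma}[Transport of $\hat\chi$]\label{trans}
We have
\[
\Theta\|V\hat\chi\|_*^2\le\mathfrak b\,(a_0^2+a_1^2\bar z)+\mathfrak a\,(\iota C_n+\theta/2)\,\beta .
\]
Here $\mathfrak a=0.86$ for $n\le2$ and $\mathfrak a=60/(n+58)$ for $n\ge3$. Moreover $\mathfrak b=\frac12$ for $n\le2$, $\mathfrak b=0.7$ for $n=3,4$, and $\mathfrak b=\frac87$ for $n\ge5$.
\end{lemma}

\begin{proof}
Decompose $V\hat\chi=a_0\hat\chi+a_1r\hat\chi+b\,r\hat vY+\iota b\,rs\hat v$. By Lemma \ref{low}(c), (a), (b) and (d) respectively, the squared seminorms of $\hat\chi$, $r\hat\chi$, $r\hat vY$ and $rs\hat v$ are at most
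\[
\frac{\|\chi\|^2}\Lambda,\qquad \frac{\|\hat\chi\|^2}{n+\kappa},\qquad \frac{\theta\|\hat\chi\|^2}{2n\kappa},\qquad \frac{C_n\|\hat\chi\|^2}{n\kappa}.
\]
The last bound uses $\la rs\hat v,\varphi\ra=\la\hat\chi,\omega_j(\varphi-ce_1)\ra$.

Now $7\Lambda=\frac52\Theta+B$, where $B=28+\frac N2+\frac32X+\frac{15}2\sigma$. Therefore $49\Lambda^2\ge10\,\Theta B$, and $\Theta\|\chi\|^2\le19.6\,\sigma X/B$. Since $b^2/(n\kappa)=\beta/X$, it suffices to prove
\begin{equation}\label{three}
\frac{19.6\,\sigma X}{B\Lambda}\le\frac12,\qquad \frac{19.6\,\sigma I\bar z}B\le\mathfrak a,\qquad \frac{19.6\,\sigma I}B\cdot\frac X{n+\kappa}\le\mathfrak b .
\end{equation}
By \eqref{m2},
\[
B\ge28+2X+7.5\,\sigma,\qquad B\ge28+\tfrac N2+\big(7.5+\tfrac34N\big)\sigma .
\]
The first quantity in \eqref{three} is thus at most $39.2X/\big((43+2X)(X+4)\big)<\frac12$.

For the second, use $I\bar z\le1+(2-\sigma)N/(N+3)\le3-\sigma$. The claim reduces to the following inequalities, each of which has negative discriminant:
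\begin{align*}
n=1:&\quad 9.8\,\sigma(4-\sigma)\le0.86\,(29.5+9.75\,\sigma),\\
n=2:&\quad 2.8\,\sigma(15-4\sigma)\le0.86\,(30+10.5\,\sigma),\\
n\ge3:&\quad 19.6\,\sigma(3-\sigma)\le30+11\sigma .
\end{align*}

For the third, use $\sigma I\le\sigma(N+1-N\sigma/2)$. Again by discriminants, this is at most $0.075B$ for $n\le2$, and at most $0.1B$ for $n=3,4$. By \eqref{m3}, $X/(n+\kappa)$ is at most $1/2.95$ and $1/2.8$ respectively, which settles these cases. For $n\ge5$, Eqs.~\eqref{m1}--\eqref{m2} and $(3-\sigma)\sqrt\sigma\le2$ give
\[
\sigma I=\sigma+(3-\sigma)S/T\le\sigma+(3-\sigma)\sqrt{2\sigma X/3}\le\sigma+2\sqrt{2X/3}.
\]
Hence $9.8\,\sigma I\le9.8\,\sigma+\frac{16}7X+29\le\frac87B$, while $X/(n+\kappa)\le\frac12$.
\end{proof}

\subsection{A test function}

\begin{lemma}[Test function]\label{test}
There is a function
\[
\zeta=(\alpha_0a_0+\alpha_1a_1r)\phi+br(c_2Y+c_1s-c_0),
\]
with $\alpha_0,\alpha_1>0$, $c_3:=c_2\theta+c_1>0$, and $c_0=c_1=0$ if $j=2$, which has the following properties. Put $p=\alpha_0a_0^2+\alpha_1a_1^2\bar z$ and $G=\la V\zeta,\phi\ra$. Then $\la V\zeta,1\ra=0$, $G>0$, and
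\begin{equation}\label{key}
\max\big(\|V\hat\chi\|_*\|\zeta\|_A,\ \delta\|V\zeta\|_*\big)<2G-p/2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta$ of this form, the odd component of type $1$ of $V\zeta$ is
\begin{equation}\label{comp}
\big(\alpha_0a_0^2+\alpha_1a_1^2z+b^2(c_3s-c_0)\big)\phi .
\end{equation}
By \eqref{m2}, $\Var z\le\frac23\min(\bar z,1-\bar z)^2$. Since $\delta^2/\Lambda\le\frac12$, and since the two coefficients of $z$ have opposite signs, \eqref{comp} contributes at most $\frac13(p^2+c_3^2\beta^2)$ to $\delta^2\|V\zeta\|_*^2$. For the other components, Lemmas \ref{low}(a),(b) and \ref{defect} give
\begin{equation}\label{blocks}
\delta^2\|r\phi\|_*^2\le\bar z,\quad
\delta^2\|rY\|_*^2\le\tfrac13\theta\bar s,\quad
\delta^2\|zY\|_*^2\le\tfrac12\theta\bar z\bar s,\quad
\delta^2\|rZ\|_*^2\le\tfrac23\theta^2\bar s^2 .
\end{equation}

\emph{Case $j=2$.} Take $\zeta=V\phi$. Then
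\[
V\zeta=(V_0^2+\theta b^2s)\phi+2bV_0rY+b^2rZ,\qquad G=p+\theta\beta .
\]
By \eqref{norms}, \eqref{blocks} and Lemma \ref{trans}, the squares of the two quantities in \eqref{key} are at most
\[
\big(\tfrac87p+\tfrac12\theta\beta\big)(p+\theta\beta)\qquad\text{and}\qquad\tfrac43p^2+2\theta p\beta+\theta^2\beta^2 .
\]
Both are smaller than $(\frac32p+2\theta\beta)^2$.

\emph{Case $j=1$, $n\ge2$.} Take $\zeta=V_0\phi+br(5Y/\theta-s)$. The component of type $0$ cancels:
\[
V\zeta=(V_0^2+4b^2s)\phi+(1+5/\theta)\,bV_0rY+(5/\theta)\,b^2rZ,\qquad G=p+4\beta .
\]
We must compare with $(2G-p/2)^2=\frac94p^2+24p\beta+64\beta^2$. First,
\[
\delta^2\|V\zeta\|_*^2\le\tfrac43p^2+\frac{(5+\theta)^2}{2\theta}p\beta+22\beta^2\le\tfrac43p^2+30.25\,p\beta+22\beta^2 .
\]
This is smaller, because $6.25^2<4\cdot\frac{11}{12}\cdot42$.

Next, $\mathfrak b\le\min(\theta,\frac87)$ and $\mathfrak a(C_n+\theta/2)\le2.2\,\theta$. The latter bound is immediate for $n=2,3,4$. For $n\ge5$ it follows from
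\[
60\big(C_n/\theta+\tfrac12\big)\le22.5\sqrt n+67.8\le2.2\,(n+58).
\]
Consequently,
\[
\|V\hat\chi\|_*^2\|\zeta\|_A^2\le\big(\min(\theta,\tfrac87)\,p+2.2\,\theta\beta\big)\big(p+(1+25/\theta)\beta\big).
\]
The right-hand side is nondecreasing in $\theta$ up to $\frac87$ and convex on $[\frac87,2]$. At $\theta=\frac87$ and $\theta=2$ it is bounded respectively by
\[
\tfrac87p^2+28.7\,p\beta+57.6\,\beta^2\qquad\text{and}\qquad\tfrac87p^2+20\,p\beta+59.4\,\beta^2 .
\]
Both are smaller than $(2G-p/2)^2$, the first because $4.7^2<4\cdot1.1\cdot6.4$.

The remaining case $n=1$ is treated in Appendix \ref{app}.
\end{proof}

\begin{lemma}[Incompatibility]\label{incomp}
There are no real $q_1,q_2\in H^1$, orthogonal to $\phi$, such that $\cN=\|q_1\|_A^2+\|q_2\|_A^2$ satisfies all of the following:
\begin{gather*}
q_1=0\quad\text{or}\quad\cN\le-\la\chi,q_1\ra_A;\qquad\qquad (1+\gamma)\cN\le-\la V\hat\chi,q_2\ra;\\
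G\le-\la V\zeta,q_1\ra-\la\zeta,q_2\ra_A .
\end{gather*}
\end{lemma}

\begin{proof}
We use Buzano's inequality: in a real Hilbert space,
\[
(e,q)(e',q)\le\tfrac12\big(|e||e'|+(e,e')\big)|q|^2 .
\]
The constant is the top eigenvalue of the symmetric part of $e\otimes e'$. Our space is $\{q\perp\phi\}$ modulo constants, with the product $\la\cdot,\cdot\ra_A$. It contains $\chi$. The form $\la\zeta,\cdot\ra_A$ is represented in it by $\zeta'=\zeta-\alpha_0a_0\mu\psi$, and $\|\zeta'\|_A\le\|\zeta\|_A$. By \eqref{comp} and Lemma \ref{defect},
\begin{align}
\la V\zeta,\chi\ra&=\big(\alpha_1a_1^2-c_3b^2/n\big)\frac{\delta^2}{2\kappa}\le\tfrac12\alpha_1a_1^2\bar z\le\frac p2,\label{cov}\\
\la V\hat\chi,\zeta'\ra&=\la V\zeta,\chi\ra+\gamma G+\alpha_0a_0^2\big(\|\chi\|^2-\gamma\big)\le\frac p2+\gamma G .\nonumber
\end{align}
By \eqref{key}, there is therefore $\vartheta\in(0,1)$ such that
\[
\la\chi,q_1\ra_A\la V\zeta,q_1\ra\le\vartheta G\|q_1\|_A^2,\qquad
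\la V\hat\chi,q_2\ra\la\zeta,q_2\ra_A\le(1+\gamma)\vartheta G\|q_2\|_A^2 .
\]
Put $\ell_1=-\la V\zeta,q_1\ra$ and $\ell_2=-\la\zeta,q_2\ra_A$. The first two hypotheses give $\cN\ell_i\le\vartheta G\|q_i\|_A^2$ if $\ell_i>0$, and this inequality is trivial if $\ell_i\le0$. Adding and using the third hypothesis, we find $\cN G\le\vartheta\cN G$. So $\cN=0$, and then $G\le0$, a contradiction.
\end{proof}

\subsection{Linear stability and parabolicity}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose coordinates such that $k\cdot\omega=a_1r+b\omega_1$. Suppose that $\mathcal B(k,m)g=ia_0g$ with $g\ne0$, that is,
\[
iVg+A(g-m\Pi g)=0 .
\]
If $m\Pi g=0$, pairing with $\bar g$ shows that $g$ is constant, and hence zero. So $m\Pi g\ne0$. Using the reflections and permutations of $\omega_2,\dots,\omega_n$, and multiplying by a scalar, we may assume that $m\Pi g=\phi=\phi_j$ with $j\in\{1,2\}$.

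Put $\varsigma=1/m-1$. Write $g-\phi=\tilde q_1+iq_2$ and $\tilde q_1=q_1+\varsigma\mu\psi$, so that $q_1,q_2$ are real and orthogonal to $\phi$. Then
\[
A\tilde q_1=Vq_2,\qquad Aq_2=-V(\phi+\tilde q_1).
\]
Pairing these equations with $\tilde q_1$ and $q_2$ gives $-\la V\phi,q_2\ra=\cN+\mu\varsigma^2$. Pairing the first with $\psi$ gives $\la V\psi,q_2\ra=\varsigma$. Hence
\begin{equation}\label{id}
-\la\chi,q_1\ra_A=-\la V\chi,q_2\ra=\cN+\mu\varsigma(\varsigma+1).
\end{equation}
If $m<0$, then $\varsigma\le-2$. Eq.~\eqref{id} gives $2\mu\le\delta\sqrt\cN-\cN\le\delta^2/4$, contrary to Lemma \ref{defect}.

If $m>0$, then $\varsigma\ge0$, and the first two hypotheses of Lemma \ref{incomp} hold. Pairing the equation for $q_2$ with $\zeta$ gives
\[
-\la V\zeta,q_1\ra-\la\zeta,q_2\ra_A=G+\varsigma\big(G-\la V\zeta,\chi\ra\big)\ge G,
\]
by \eqref{cov} and because $G\ge p$ in each case of Lemma \ref{test}. This contradicts Lemma \ref{incomp}.

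So there is no imaginary eigenvalue for any $m\in[-1,1]$. The operator $\mathcal B(k,m)$ is a bounded perturbation of $-A$. Its spectrum is discrete, and the part in $\{\operatorname{Re}\lambda\ge0\}$ is bounded uniformly in $m$. The number of eigenvalues in that part is thus independent of $m$, and it is zero for $m=0$.
\end{proof}

\begin{lemma}[Resolvent bound]\label{resol}
For each $\eta>0$ there is $C_\eta$ such that
\[
\|g\|_{H^1}\le C_\eta\|(\lambda-\mathcal B(k,m))g\|_{H^{-1}}\qquad\text{whenever }\operatorname{Re}\lambda\ge0,\ |k|\ge\eta,\ |m|\le1 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\|g_\nu\|_{H^1}=1$ along which the norm on the right tends to $0$. Pairing with $\bar g_\nu$ shows that $\|g_\nu\|_{L^2}$ is bounded below. So a subsequence converges in $L^2$ to some $g\ne0$. If $(\lambda_\nu,k_\nu)$ is bounded, its limit contradicts (i). If not, dividing by its norm gives $(\lambda+ik\cdot\omega)g=0$ for some $(\lambda,k)\ne0$, which forces $g=0$.
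\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A variation $(\rho',u')$ changes $\rho M_u$ by $M_u\sum_jy_j\phi_j$, where $y_0=\rho'$ and $y_j=\kappa\rho u'_j$. With $V=\xi\cdot\omega$, the principal part of \eqref{mac} reads
\[
\la\psi_i,\phi_i\ra\,\partial_ty_i+\sum_{j=0}^n\mathcal D_{ij}y_j+k_R|\xi|^2\,\mathbf 1_{i\ge1}\,y_i=0,\qquad
\mathcal D_{ij}=\la V\psi_i,A^{-1}(V\phi_j)\ra .
\]
Clearly $\mathcal D_{00}>0$. When $V=a_1r+b\omega_1$, the block $(\mathcal D_{ij})_{i,j\ge1}$ is diagonal by parity, so it is symmetric in any orthonormal coordinates. With $\Xi=\omega_1A^{-1}r+rA^{-1}\omega_1$, we have for $j\ge1$
\[
\mathcal D_{0j}=(\xi\cdot u)\,\xi_j\la\phi_1,\Xi\ra,\qquad \mathcal D_{j0}=(\xi\cdot u)\,\xi_j\la\psi_1,\Xi\ra .
\]
By the maximum principle, $\Xi$ and $\psi_1$ have the sign of $\phi_1$. Multiplying row $0$ by the positive constant $\la\psi_1,\Xi\ra/\la\phi_1,\Xi\ra$ therefore makes $\mathcal D$ symmetric for all $\xi$.

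Suppose that $\mathcal D$ is singular for some $\xi\ne0$. Then there are $j\in\{1,2\}$ and $y_0\in\R$ such that $q_2=-A^{-1}\big(V(\phi_j+y_0)\big)$ satisfies $\la V,q_2\ra=\la V\psi_j,q_2\ra=0$. This function is odd in $\omega$, hence orthogonal to $\phi=\phi_j$. Moreover,
\[
-\la V\hat\chi,q_2\ra=(1+\gamma)\|q_2\|_A^2,\qquad -\la\zeta,q_2\ra_A=G .
\]
This contradicts Lemma \ref{incomp} with $q_1=0$.

The symmetrized matrix is continuous in $\kappa\in[0,\infty)$. At $\kappa=0$ we have $\psi_j=\phi_j/(2d)$ for $j\ge1$, so it is a positive multiple of the Gram matrix of the independent functions $A^{-1/2}(V\phi_j)$. Being never singular, it is positive definite for all $\kappa$. The term in $k_R$ is diagonal and nonnegative.
\end{proof}

We shall use the classical theory of strongly parabolic systems on compact manifolds \cite[Ch.~15]{T}. For smooth data, a quasilinear system has a unique maximal smooth solution. A linear system with smooth coefficients and source has a unique smooth solution on the whole time interval.

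\subsection{The initial layer}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
While $F$ is admissible, it solves a semilinear parabolic equation in $\omega$ with $x$ as a smooth parameter. Its mass $\rho^{in}(x)$ is conserved, and is positive because $Q_{f^{in}}\ne0$. The drift is bounded in every $C^k_\omega$, whatever $u_F$ is. So $F$ is bounded in every $H^k_\omega$, uniformly in $(\tau,x)$.

For a fixed unit vector $e$, with $r=\omega\cdot u_F$,
\[
\frac d{d\tau}\int(\omega\cdot e)^2F\,d\omega=\int\Big(2-2d(\omega\cdot e)^2+2\kappa r(\omega\cdot e)\big(u_F\cdot e-r\,\omega\cdot e\big)\Big)F\,d\omega .
\]
Apply this to eigenvectors for the two largest eigenvalues of $Q_F$. The difference $\mathfrak g$ of these eigenvalues is Lipschitz in $\tau$, and almost everywhere
\[
\mathfrak g'\ge-2d\,\mathfrak g+2\kappa\int r^2(1-r^2)F\,d\omega .
\]
The last integral is bounded below, since $F\ge0$ is bounded and has fixed positive mass. Thus $\mathfrak g$ is bounded below and $F$ is global.

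We now follow the entropy argument used for the polar model in Ref.~\cite{FKM}. Let $\mathcal H=\int F\log\big(F/(\rho^{in}M_{u_F})\big)d\omega$. Since $u_F$ is an eigenvector of $Q_F$, its motion does not contribute to $\mathcal H'$. The logarithmic Sobolev inequality for $M_u$ gives
\[
\mathcal H'=-\int F\,|\nabla_\omega\log(F/M_{u_F})|^2d\omega\le-c\mathcal H .
\]
By Pinsker's inequality and interpolation, $F-\rho^{in}M_{u_F}$ decays exponentially in every $H^k_\omega$, uniformly in $x$. So does $\partial_\tau F=\bar\Gamma(F-\rho^{in}M_{u_F},u_F)$. Hence $F$ converges exponentially to some $\rho^{in}M_{u^{in}}$.

To handle derivatives in $x$, consider the linear equation
\begin{equation}\label{inner}
\partial_\tau\mathsf Z=D\Gamma(F)\mathsf Z+\mathsf S .
\end{equation}
Take $L,\cP,\cO$ at $u^{in}(x)$. Then $D\Gamma(F)-L=O(e^{-c\tau})$ as an operator from $L^2_\omega$ to $H^{-1}_\omega$. By \eqref{coer} and $\cP L=0$, the energy estimate for $\|\cP\mathsf Z\|^2+\|\cO\mathsf Z\|^2$, with norms in $L^2(M_{u^{in}}^{-1}d\omega)$, shows that the propagator of \eqref{inner} is uniformly bounded. Each $\partial_x^\alpha F$ solves \eqref{inner} with a source made of lower derivatives. By induction and parabolic regularity, all derivatives of $F$ grow at most polynomially in $\tau$. Interpolation in $x$ then shows that all derivatives of $\partial_\tau F$ decay exponentially. The statement on \eqref{mac} follows from (ii).
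\end{proof}

The same argument gives a fact needed below. \emph{If $\mathsf Z(0)$ is smooth and $\mathsf S$ decays exponentially with all derivatives, then the solution of \eqref{inner} converges exponentially, with all derivatives, to an element of $\ker L$.} Indeed, $\mathsf Z$ is bounded, so $\partial_\tau\cP\mathsf Z$ decays exponentially, and so does $\cO\mathsf Z$ by \eqref{coer}. Derivatives are again handled by interpolation.

\subsection{Hilbert expansion}

Write $\Res(f)=\eps^2\partial_tf+\eps\,\omega\cdot\nabla_xf-\Gamma_\eps(f)$. In this subsection, error bounds hold in every $C^k_{x,\omega}$, uniformly on $[0,t_1]$.

\begin{proposition}[Approximate solution]\label{approx}
For every $J\ge2$ there is $f^a$ with $f^a(0)=f^{in}$, $\Res(f^a)=O(\eps^J)$, and
\begin{equation}\label{fa}
f^a=\rho^\eps M_{u^\eps}+\eps f_1+(\tilde f_0+\eps\tilde f_1)(t/\eps^2)+O(\eps^2).
\end{equation}
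Here $(\rho^\eps,u^\eps)=(\rho,u)+O(\eps)$ with all derivatives in $(t,x)$, and $\tilde f_0=F-\rho^{in}M_{u^{in}}$. The function $\tilde f_1$ decays exponentially and does not depend on $J$.
\end{proposition}

\begin{proof}
\emph{Outer terms.} Let $\mathsf U=(\rho,u)$ be any smooth field with $\rho>0$. Inverting $L$ on its range at each order gives a unique formal series
\[
\Phi[\mathsf U]=\rho M_u+\sum_{i\ge1}\eps^i\Phi_i[\mathsf U],\qquad \cP\Phi_i=0,\qquad(1-\cP)\Res(\Phi[\mathsf U])=0 .
\]
Each $\Phi_i$ is a smooth function of finitely many derivatives of $\mathsf U$, and $\Phi_1=f_1$. By parity, $\cP\Res(\Phi[\mathsf U])$ has no term of order $0$ or $1$. Since $Q_{f_1}=0$, the map $\Gamma$ is affine in the direction $f_1$. The term of order $2$ is therefore
\[
\cP\big(\partial_t(\rho M_u)+\omega\cdot\nabla_xf_1-k_RL^1\Delta_x(\rho M_u)\big).
\]
We have $\int(L^1h)\vec\psi_u\,d\omega=P_{u^\perp}Q_hu$ and $P_{u^\perp}\Delta_x(\rho\,u\otimes u)u=P_{u^\perp}\Delta_x(\rho u)$. So this term vanishes exactly when \eqref{mac} holds.

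Now let $(\rho,u)$ be the solution from (iii). Substitute for $\mathsf U$ the density $\rho+\sum\eps^i\rho_i$ and the normalization of $u+\sum\eps^iu_i$, with $u_i\perp u$. The condition $\cP\Res=0$ at order $i+2$ is the linearization of \eqref{mac} for $(\rho_i,u_i)$, with a source depending on earlier terms. By (ii), it can be solved on $[0,t_1]$ for any smooth initial value. Expanding in $\eps$, we obtain a formal solution $\sum\eps^if^{(i)}$, with $f^{(0)}=\rho M_u$ and
\[
f^{(i)}=\mathsf y_i+\mathsf w_i,\qquad \mathsf y_i=M_u(\rho_i+\kappa\rho\,r\,\omega\cdot u_i)\qquad(i\ge1).
\]
Here $\mathsf w_i$ depends only on earlier terms, and $\mathsf y_i(0)\in\ker L$ is free.

\emph{Inner terms.} Add a series $\sum\eps^i\tilde f_i(\tau)$, substitute $t=\eps^2\tau$, and expand the resulting change of the residual. At order $0$ we find the equation for $F$. At order $i\ge1$, the function $\mathsf Z=\tilde f_i+\mathsf y_i(0)$ must solve \eqref{inner}. The source depends only on earlier terms, has coefficients growing at most polynomially in $\tau$, and vanishes if $\tilde f_0,\dots,\tilde f_{i-1}$ vanish. So it decays exponentially. Solve with $\mathsf Z(0)=-\mathsf w_i(0)$ and choose $\mathsf y_i(0)=\mathsf Z(\infty)$. Then $\tilde f_i$ decays exponentially, and $f^{(i)}(0)+\tilde f_i(0)=0$.

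Set $f^a=\sum_{i\le J}\eps^i\big(f^{(i)}(t)+\tilde f_i(t/\eps^2)\big)$. For small $\eps$, this function is close to $F(\tau)$ when $\tau$ is bounded and close to $\rho M_u$ when $\tau$ is large. So the leading eigenvalue of $Q_{K_\eps f^a}$ has a uniform gap. Taylor's formula now bounds the residual, since powers of $\tau$ are absorbed by the exponential decay. Eq.~\eqref{fa} holds with $\rho^\eps=\rho+\eps\rho_1$ and $u^\eps=(u+\eps u_1)/|u+\eps u_1|$.
\end{proof}

\subsection{Estimate for the linearized equation}

From now on, $\|\cdot\|_i$ is the norm of $L^2_xH^i_\omega$, $\|\cdot\|=\|\cdot\|_0$, and $\cT=\omega\cdot\nabla_x$. The operators $L,L^0,L^1,\cP,\cO$ are taken at $u^\eps(t,x)$.

The layer terms in \eqref{fa} are $O(\eps^2)$ for $t\ge t_0:=C\eps^2|\log\eps|$, with $C$ independent of $J$. Since $Q_{f_1}=0$, for such times
\begin{equation}\label{linop}
D\Gamma_\eps(f^a)=L^0+L^1K_\eps+\eps L^{\rm o}K_\eps+O(\eps^2)
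\end{equation}
as an operator from $L^2$ to $L^2_xH^{-1}_\omega$. Here $L^{\rm o}h$ is the derivative of $f\mapsto\bar\Gamma(f_1,u_f)$ at $\rho^\eps M_{u^\eps}$ in the direction $h$. It has a smooth kernel in $\omega$, and its range consists of functions odd in $\omega$.

\begin{proposition}[Uniform estimate]\label{lin}
Suppose that on $[t_0,t_1]$
\begin{equation}\label{lineq}
\eps^2\partial_th+\eps\cT h=(L^0+L^1K_\eps+\eps L^{\rm o}K_\eps)h+\eps^2\mathsf S .
\end{equation}
Then, for small $\eps$,
\[
\|h(t)\|^2\le C\,\mathcal I(t),\qquad \mathcal I(t):=\|h(t_0)\|^2+\int_{t_0}^t\big(\|h\|^2+\|\mathsf S\|_{-1}^2\big).
\]
\end{proposition}

\begin{proof}
Let $\eta>0$. Let $\vartheta$ be smooth, equal to $0$ for $|k|\le\eta/2$ and to $1$ for $|k|\ge\eta$, and put $\vartheta_\eps=\vartheta(-i\eps\nabla_x)$. Expanding a smooth coefficient $\mathsf b$ in Fourier series gives, as operators on $L^2$,
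\begin{equation}\label{comm}
[\vartheta_\eps,\mathsf b]=-i\eps\,\nabla_x\mathsf b\cdot(\nabla\vartheta)(-i\eps\nabla_x)+O(\eps^2).
\end{equation}

\emph{Step 1: high frequencies.} We show that, for each fixed $\eta$ and small $\eps$,
\begin{equation}\label{high}
\|\vartheta_\eps h(t)\|^2+\eps^{-2}\int_{t_0}^t\|\vartheta_\eps h\|_1^2\le C_\eta\,\mathcal I(t).
\end{equation}
Suppose first that $u^\eps$ is constant and that $g$ has only frequencies $|\eps\xi|\ge\eta/2$. If $(\eps^2\partial_t+\eps\cT-L^0-L^1K_\eps)g=\mathsf S'$, then
\begin{equation}\label{frozen}
\int_{t_0}^t\|g\|_1^2\le C_\eta\Big(\eps^2\|g(t_0)\|^2+\int_{t_0}^t\|\mathsf S'\|_{-1}^2\Big).
\end{equation}
For zero initial data this follows from Lemma \ref{resol} and Plancherel's theorem in $(t,x)$. In general, first subtract the solution $g'$ of $(\eps^2\partial_t+\eps\cT+1-\Delta_\omega)g'=0$ with the same initial value.

Now take a smooth partition of unity $(\varphi_i)$ in $(t,x)$, independent of $\eps$, such that $u^\eps$ oscillates by at most $\eta'$ on a neighbourhood of each support. By \eqref{comm} and $[K_\eps,\varphi_i]=O(\eps)$, the function $g_i=\vartheta_\eps(\varphi_ih)$ solves an equation with frozen coefficients, whose source satisfies
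\[
\|\mathsf S'\|_{-1}\le C\eta'\|g_i\|+C_{\eta,\eta'}\big(\eps\|h\|+\eps^2\|\mathsf S\|_{-1}\big).
\]
Choose $\eta'$ small enough to absorb the first term in \eqref{frozen}, and sum over $i$. This bounds the integral in \eqref{high}. The ordinary energy estimate
\[
\frac d{dt}\|\vartheta_\eps h\|^2\le C_\eta\big(\eps^{-2}\|\vartheta_\eps h\|^2+\|h\|^2+\|\mathsf S\|_{-1}^2\big)
\]
then bounds the other term.

\emph{Step 2: reduction to low frequencies.} The function $(1-\vartheta_\eps)h$ solves \eqref{lineq} with a new source, which contains $\eps^{-2}$ times the commutators \eqref{comm}. Their leading terms involve only frequencies $|\eps\xi|\ge\eta/2$. By \eqref{high} with $\eta/2$ in place of $\eta$, the squared $L^2_tL^2_xH^{-1}_\omega$ norm of the new source is at most $C_\eta\mathcal I(t)$. We may therefore assume that $h$ has only frequencies $|\eps\xi|\le\eta$, and that $\eps\le\eta\le1$. Below, $C$ and $c$ do not depend on $\eta$.

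Put $h_1=(1-\cP)h$. On $h$, the operator $\eps\nabla_x$ agrees with a smooth multiplier of norm at most $2\eta$. Commuting this multiplier with $\cP$ gives
\begin{equation}\label{bern}
\|\nabla_xh_1\|\le C\eta\,\eps^{-1}\|h_1\|+C_\eta\|h\| .
\end{equation}

\emph{Step 3: low frequencies.} Let $\mathcal E_1=\iint(\cO h)^2M_{u^\eps}^{-1}$, which is equivalent to $\|h_1\|^2$. By \eqref{coer}, the bound $\|(K_\eps-1)h\|\le C\eps\|\nabla_xh\|$ and Young's inequality,
\begin{equation}\label{micro}
\mathcal E_1'+c\,\eps^{-2}\|h_1\|_1^2\le C\big(\|\nabla_xh\|^2+\|h\|^2+\|\mathsf S\|_{-1}^2\big).
\end{equation}
Let $L^{-1}$ be the inverse of $L$ on its range, extended by zero on $\ker L$. Define
\[
\mathsf y=\cP h+\eps\,\cP\cT L^{-1}h,\qquad \mathcal A=-\cP\cT L^{-1}\cT+k_R\cP L^1\Delta_x .
\]
Parity gives $\cP\cT\cP=0$, $\cP L^{\rm o}=0$ and $\cP\cT L^{-1}L^1=0$. In $\partial_t\mathsf y$, the two singular terms $\mp\eps^{-1}\cP\cT h_1$ cancel. Moreover, the symbol of $\eps^{-2}(K_\eps-1)-k_R\Delta_x$ is $O(\eta^2|\xi|^2)$ on the frequencies of $h$. Hence
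\[
\|\partial_t\mathsf y-\mathcal Ah\|_{H^{-1}_xL^2_\omega}\le C\big(\eta\|\nabla_xh\|+\|h\|+\|\mathsf S\|_{-1}\big).
\]
We also have
\[
\|\mathsf y-\cP h\|\le C\eta\|h\|,\qquad \|h-\mathsf y\|_{H^1_xL^2_\omega}\le C\big(\|\nabla_xh_1\|+\eta\|\nabla_xh\|+\|h\|\big).
\]
On functions with values in $\ker L$, the operator $\partial_t-\mathcal A$ has the principal part studied in the proof of (ii). Let $\mathcal E_0$ be the squared $L^2$ norm of $\mathsf y$ for the scalar product found there. For small $\eta$, G\aa rding's inequality and the last three bounds give
\begin{equation}\label{macro}
\mathcal E_0'+c\|\nabla_xh\|^2\le C\big(\|\nabla_xh_1\|^2+\|h\|^2+\|\mathsf S\|_{-1}^2\big).
\end{equation}
Add to \eqref{macro} a small fixed multiple $c'$ of \eqref{micro}, so that $\|\nabla_xh\|^2$ is absorbed. Then choose $\eta$ so small that \eqref{bern} absorbs $\|\nabla_xh_1\|^2$ and that $\mathcal E_0+c'\mathcal E_1$ is equivalent to $\|h\|^2$. Integration in time completes the proof.
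\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $\mathcal X=C([0,t_1];H^l_xL^2_\omega)$, and consider the linear problem
\[
\eps^2\partial_th+\eps\cT h-D\Gamma_\eps(f^a)h=\mathsf S,\qquad h(0)=0 .
\]
The operator $D\Gamma_\eps(f^a)-\Delta_\omega$ is bounded from $L^2$ to $L^2_xH^{-1}_\omega$. For small $\eps$, its bound does not depend on $J$. So the problem is well posed, and the ordinary energy estimate loses a factor $e^{Ct/\eps^2}$. On $[0,t_0]$ this factor is a fixed power of $1/\eps$. On $[t_0,t_1]$ we use \eqref{linop}, Proposition \ref{lin} and Gronwall's lemma.

A derivative $\partial_x^\alpha h$ solves the same equation, with an extra source bounded in $L^2_xH^{-1}_\omega$ by lower derivatives. By induction,
\[
\|h\|_{\mathcal X}\le C\eps^{-\nu}\|\mathsf S\|_{L^2(0,t_1;H^l_xH^{-1}_\omega)},
\]
for an integer $\nu\ge0$ which does not depend on $J$.

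Let $\mathcal R(h)=\Gamma_\eps(f^a+h)-\Gamma_\eps(f^a)-D\Gamma_\eps(f^a)h$. The drift is a smooth function of $Q_{K_\eps f}$ near $f^a$, and $H^l_x$ is an algebra. Hence, for small $h$ and $h'$,
\[
\|\mathcal R(h)-\mathcal R(h')\|_{L^2(0,t_1;H^l_xH^{-1}_\omega)}\le C\big(\|h\|_{\mathcal X}+\|h'\|_{\mathcal X}\big)\|h-h'\|_{\mathcal X}.
\]
Take $J=2\nu+3$. For small $\eps$, solving the linear problem with $\mathsf S=\mathcal R(h)-\Res(f^a)$ defines a contraction of the ball of radius $\eps^{\nu+2}$ in $\mathcal X$. Its fixed point gives a solution $f^\eps=f^a+O(\eps^2)$ of \eqref{kin}, and \eqref{rate} follows from \eqref{fa}. The ordinary energy estimate at fixed $\eps$ gives the $L^2_tH^l_xH^1_\omega$ regularity and uniqueness. Nonnegativity follows from the maximum principle.

For fixed $t>0$, the part of $f^\eps(t)$ which is odd in $\omega$ equals $\eps f_1(t)+O(\eps^2)$, whereas $\rho M_u$ is even. Finally, $f_1(t)\equiv0$ means $\omega\cdot\nabla_x(\rho M_u)\equiv0$. By Fourier series, this forces $(\rho,u)$ to be constant in $x$. Hence the rate is optimal.
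\end{proof}

\section{Summary and outlook}\label{s:end}

We have shown that the nematic kinetic model has a parabolic diffusion limit for all values of its parameters, and that its solutions converge to this limit without any preparation of the data. In particular, patterns in this model cannot come from a linear instability of the uniform nematic state. The theorem stops at the first singularity of \eqref{mac}. It says nothing about vacuum or about defects, where the mean direction is undefined. Extending the limit to those situations, and deriving \eqref{mac} directly from the particle system, are natural next questions.

\appendix
\section{Proof of Lemma \ref{test} for $d=2$}\label{app}

Here $n=1$, $s=1-z$, $\bar s\le\frac12$, $X<3$ and $I=4-X$. Set
\[
c_0=\tfrac35\bar s,\qquad k_0=\max(X,2)/\bar s,\qquad k_1=I+\kappa,\qquad \alpha_i=c_0k_i-1 .
\]
By \eqref{m1}, $k_1\bar s=3-(2-\sigma)\bar s$. So both $k_i\bar s$ lie in $[2,3]$, and both $\alpha_i$ lie in $[\frac15,\frac45]$. Take
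\[
\zeta=(\alpha_0a_0+\alpha_1a_1r)\phi+br(s-c_0).
\]
Then $G=p+\frac25\beta$, and we must compare with
\begin{equation}\label{target}
(2G-p/2)^2=2.25\,p^2+2.4\,p\beta+0.64\,\beta^2 .
\end{equation}

\emph{First bound.} By \eqref{m1}, $\Theta\bar s=I+5-9\bar s$ and $1\le I\le1+6\bar s$. Also,
\[
\|r(s-c_0)\|_A^2=\E\big[(1-c_0-3z)^2/z\big]\le(1-\bar s)I+3-5.4\,\bar s .
\]
Therefore
\[
\tfrac34\Theta\bar s-\|r(s-c_0)\|_A^2\ge I\big(\bar s-\tfrac14\big)+\tfrac34-1.35\,\bar s .
\]
The right-hand side is affine in $I$ and positive at $I=1$ and at $I=1+6\bar s$. With \eqref{norms} and Lemma \ref{trans}, we obtain
\[
\|V\hat\chi\|_*^2\|\zeta\|_A^2\le(2.5\,p+0.65\,\beta)(0.8\,p+0.75\,\beta),
\]
which is smaller than \eqref{target} term by term.

\emph{Second bound.} The function $V\zeta$ is the sum of \eqref{comp} and
\[
(\alpha_0+\alpha_1)a_0a_1\,r\phi+bc_0(a_0g_0+a_1g_1),\qquad g_0=r(k_0s-1),\quad g_1=z(k_1s-1).
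\]
The function $g_0$ has mean zero by parity, and $g_1$ has mean zero because $k_1=\E[1/s]$. With $\varpi$ as in Lemma \ref{low}, define $\mathsf j_i(r)=\varpi(r)^{-1}\int_r^1g_i\,\varpi/s$. Integration by parts gives $\|g_i\|_*^2\le\E[\mathsf j_i^2/z]$.

For $r>0$ we have $\mathsf j_1\le0$, because $k_1s-1$ decreases and $\mathsf j_1(0)=0$. The identity $g_1=-A(z/2)+s(Iz-1)$ gives
\[
\mathsf j_1=-r+\varpi^{-1}\int_r^1(Iz-1)\varpi\ge-r,
\]
since $Iz-1$ increases and the integral vanishes at $r=0$. Hence $\|g_1\|_*^2\le1\le I\bar z$.

Similarly, $g_0=-Ar+(k_0-\kappa)rs$. So $\mathsf j_0=-1+(k_0-\kappa)\,\mathsf j$, where, with $y=\kappa/2$,
\[
0\le\mathsf j=\frac s2\int_0^1\sqrt\xi\;e^{ys(1-\xi)}\,d\xi\le\frac13\sum_{i\ge0}\frac{y^i}{(5/2)_i}
\]
and $(5/2)_i$ is the rising factorial. If $X\ge2$, then $k_0=\kappa$. If $X<2$, then \eqref{m1} gives $\kappa\le X(6-X)/(3-X)\le8X/(4-X)$, which means $0\le k_0-\kappa\le4-y$. Now
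\[
(4-y)\sum_{i\ge0}\frac{y^i}{(5/2)_i}=4+\sum_{i\ge1}\frac{5/2-i}{(5/2)_i}\,y^i
\le4+\Big(\frac{3y}5-\frac{8y^4}{1155}\Big)+\Big(\frac{2y^2}{35}-\frac{4y^3}{315}\Big)<6,
\]
because the two brackets are at most $1.3$ and $0.2$. In both cases $|\mathsf j_0|\le1$, so $\|g_0\|_*^2\le I$.

By Lemma \ref{defect}, $\delta^2\bar sI\le\frac13X(4-X)\le\frac43$. The component of type $0$ thus contributes at most $\frac9{25}\cdot\frac43\,\beta\,(a_0^2+a_1^2\bar z)\le2.4\,p\beta$ to $\delta^2\|V\zeta\|_*^2$. By \eqref{blocks}, the multiple of $r\phi$ contributes at most $\frac{(\alpha_0+\alpha_1)^2}{4\alpha_0\alpha_1}p^2\le\frac{25}{16}p^2$. Altogether,
\[
\delta^2\|V\zeta\|_*^2\le\big(\tfrac13+\tfrac{25}{16}\big)p^2+2.4\,p\beta+\tfrac13\beta^2,
\]
which is smaller than \eqref{target}.\qed

\end{document}
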